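\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand\rx{\mathsf R_X}
\newcommand\cx{\mathsf{Comod}_{X_+}}
\newcommand\Kan{\mathrm{Kan}}
\newcommand\hf{\mathrm{hf}}
\newcommand\fin{\mathrm f}
\newcommand\E{\mathcal E}
\newcommand\Z{\mathbb Z}
\newcommand\Ft{\mathbb F_2}
\newcommand\HZ{\mathcal H\mathbb Z}
\newcommand\Hq{\mathcal Hq^*}
\newcommand\bS{\mathbb S}
\newcommand\bT{\mathbb T}
\newcommand\W{\mathsf W}
\newcommand\cW{\mathcal W}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cT{\mathcal T}
\newcommand\Si{\Sigma^\infty}
\newcommand\Perf{\operatorname{Perf}}
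\newcommand\End{\operatorname{End}}
\newcommand\map{\operatorname{map}}
\newcommand\THH{\operatorname{THH}}
\newcommand\SW{\operatorname{SW}}
\newcommand\tr{\operatorname{tr}}
\newcommand\colim{\operatorname{colim}}

\begin{document}
\title{Waldhausen $K$-theory of comodules over an arbitrary connected space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a connected simplicial set. Hess and Shipley related retractive spaces over $X$ to $X_+$-comodules by an adjunction that is a Quillen equivalence after homological localization. We show that it is an equivalence of categories, and that it is a Quillen equivalence before localization precisely when $X$ is simply connected.

With no hypothesis on the fundamental group, we identify the $K$-theory of homotopically finite comodules with the $K$-theory of a connective ring spectrum, a homological localization of $\Si(\Omega X)_+$. It is $A(X^+)$ if $\pi_1X$ is perfect, it is a homology invariant of spaces of finite type, and it agrees with the Koszul dual $K$-theory of Blumberg and Mandell for every finite $X$.

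Finally, for any homology theory $\E_*$, the natural map from $A(X)$ to the $\E_*$-local $K$-theory of homotopically finite comodules is a weak equivalence if and only if $X$ is simply connected and no nontrivial finite spectrum is $\E_*$-acyclic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{HS}, Hess and Shipley constructed an adjunction
\begin{equation}\label{eq:adj}
-/X:\rx\rightleftarrows\cx:-\star X
\end{equation}
between retractive spaces over a simplicial set $X$ and $X_+$-comodules in pointed simplicial sets. They proved that it is a Quillen equivalence once both sides are localized at a generalized homology theory. For simply connected $X$, this presents Waldhausen's $A(X)$ as the $K$-theory of a category of comodules in which both weak equivalence and finiteness are read off from underlying simplicial sets.

In this article we dispense with the localization and with simple connectivity. We compute the $K$-theory of comodules for every connected $X$, and we determine all the connected spaces and homology theories for which the natural map from $A(X)$ is a weak equivalence.

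\subsection{Removing the localization}

Let $X$ be connected, with universal cover $q:\widetilde X\to X$. For a homology theory $\E_*$, let $\E$ denote the class of comodule maps that are $\E_*$-equivalences of underlying pointed simplicial sets. We also consider four \emph{basic classes} of comodule maps $f$:
\begin{itemize}
\item $\Kan$, where $f$ is a weak homotopy equivalence;
\item $\HZ$, where $f$ is an integral homology equivalence;
\item $q$, where the pullback $q^*f$ is a weak homotopy equivalence;
\item $\Hq$, where $q^*f$ is an integral homology equivalence.
\end{itemize}
The class $q$ is the unlocalized form of the twisted homology equivalences $\Hq$ of \cite{HS}.

\begin{thm}\label{thm:A}
Let $X$ be a connected simplicial set.
\begin{enumerate}
\item The adjunction \eqref{eq:adj} is an equivalence of categories.
\item It identifies the weak homotopy equivalences of retractive spaces with the class $q$. Hence the monomorphisms and the class $q$ determine a model category $(\cx)_q$, which is Quillen equivalent to $(\rx)_{\Kan}$.
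\item The Quillen pair $(\rx)_{\Kan}\rightleftarrows(\cx)_{\Kan}$ is a Quillen equivalence if and only if $X$ is simply connected.
\end{enumerate}
\end{thm}

In particular, $(\cx)_{\Kan}$ is right-induced from $(\rx)_{\Kan}$ exactly when $X$ is simply connected. This answers the question left open in \cite[\S4.2]{HS}.

\subsection{From comodules to a ring spectrum}

As in \cite[Notation 2.1]{HS}, a comodule is \emph{homotopically finite} if its underlying simplicial set is weakly equivalent to a finite one. These comodules form a category $(\cx)^{\hf}$. Let $(\cx)^{\fin}$ be the full subcategory of comodules that are connected by a zigzag in the class $q$ to a comodule with finitely many nondegenerate simplices. By Theorem \ref{thm:A}, it is equivalent to Waldhausen's category of homotopy finite retractive spaces. Thus, for every connected $X$,
$$A(X)\simeq K\big((\cx)^{\fin}_q\big)\quad\text{and}\quad A(X;\E_*)\simeq K\big((\cx)^{\fin}_{\E}\big),$$
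where the subscript specifies the weak equivalences. If $w$ is a basic class or one of the classes $\E$, the inclusion induces a map
$$j_w:A(X)\to K\big((\cx)^{\hf}_w\big).$$
Our main result identifies its target.

\begin{thm}\label{thm:B}
Let $X$ be a pointed connected simplicial set with fundamental group $\pi$. There is a map of connective ring spectra $\Si(\Omega X)_+\to\Lambda_X$, given on $\pi_0$ by Bousfield's $H\Z$-localization of the $\pi$-module $\Z\pi$, such that for each basic class $w$ there is a natural weak equivalence
$$K\big((\cx)^{\hf}_w\big)\simeq K(\Lambda_X),$$
under which $j_w$ is extension of scalars. For any homology theory $\E_*$ there is a fiber sequence
$$K\big(\Perf(\Lambda_X)^{\E}\big)\to K(\Lambda_X)\to K\big((\cx)^{\hf}_{\E}\big),$$
where $\Perf(\Lambda_X)^{\E}$ consists of the perfect modules $M$ with $\E_*(M_{h\Omega X})=0$.
\end{thm}

The ring spectrum $\Lambda_X$ can often be made explicit.

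\begin{thm}\label{thm:C}
Let $X$ be a pointed connected simplicial set.
\begin{enumerate}
\item An acyclic map $X\to X'$ induces an equivalence $\Lambda_X\simeq\Lambda_{X'}$. If $\pi_1X$ is perfect, then $K(\Lambda_X)\simeq A(X^+)$, where $X^+$ is Quillen's plus construction.
\item If $X$ is of finite type, then $\Lambda_X$ is the limit of a natural tower with layers $(\Sigma^{-1}\Si X)^{\wedge n}$, $n\geq0$. An integral homology equivalence $X\to X'$ between spaces of finite type induces an equivalence $\Lambda_X\simeq\Lambda_{X'}$.
\item If $X$ is finite, then $K(\Lambda_X)$ is the $K$-theory of the thick subcategory generated by the sphere spectrum in modules over $DX$, the Spanier--Whitehead dual of $X_+$.
\end{enumerate}
\end{thm}

The category in (3) is the one that Blumberg and Mandell \cite{BM} used to model $A(X)$ for finite, simply connected $X$. Their $K$-theory and that of Hess and Shipley therefore agree for all finite connected $X$. The comparison with $A(X)$ is settled as follows.

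\begin{thm}\label{thm:D}
Let $X$ be a connected simplicial set with fundamental group $\pi$.
\begin{enumerate}
\item For each basic class $w$, the map $j_w$ is a weak equivalence if and only if $\pi=1$. More precisely, $\pi_1(j_w)$ is not surjective if $H_1(\pi;\Ft)\neq0$, and $\pi_3(j_w)$ is not injective if $H_1(\pi;\Ft)=0$ and $\pi\neq1$.
\item For any homology theory $\E_*$, the map $j_{\E}$ is a weak equivalence if and only if $\pi=1$ and no nontrivial finite spectrum is $\E_*$-acyclic.
\item If $\pi$ is finitely generated, the criterion in \textup{(2)} also holds for the map $A(X)\to A(X;\E_*)$.
\end{enumerate}
\end{thm}

Part (3) provides a converse to \cite[Lemma 2.17]{HS}. We do not know whether finite generation is needed there. Parts (1) and (2) hold for all groups.

\subsection{Remarks on earlier work}

Our results differ from three statements in \cite{HS}.
\begin{itemize}
\item Theorem \ref{thm:A}(1) contradicts \cite[Remark 3.3]{HS}. The unit of the adjunction is a levelwise bijection, in the example given there as in all others.
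\item Two finiteness conditions on a retractive space $Z$ occur in \cite{HS}: Waldhausen's in \S1.2, and homotopical finiteness of $Z/X$ in Notation 2.9. They correspond to our superscripts $\fin$ and $\hf$. With Waldhausen's meaning of $A(X)$, the twisted model of \cite[Corollary 1.5]{HS} must be read with the superscript $\fin$. With the superscript $\hf$ it is valid only for simply connected $X$; see Example \ref{ex:circle}.
\item The Koszul duality of \cite[Theorem 4.14]{HS} requires simple connectivity when $\E=\HZ$; see Example \ref{ex:Fg}.
\end{itemize}
From \cite{HS} we use only the construction of \eqref{eq:adj}, its compatibility with pushforward, the invertibility of its counit, and the existence of the Kan model structures.

Among later developments, P\'eroux \cite{Per} gave a differential graded comodule model of rational $A$-theory for simply connected spaces. Beardsley and P\'eroux \cite{BP} proved a Koszul duality for comodules with respect to the cartesian product, rather than the smash product, in higher topoi.

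The localization that defines $\Lambda_X$ is a stable form of Bousfield's localization of $\pi$-modules \cite{Bo75}. We describe it by systems of equations, as Farjoun, Orr and Shelah \cite{FOS} did for groups. Allowing only finite systems would give a derived Cohn localization, as studied in \cite{Dw,NR}. The class in $K_3$ behind Theorem \ref{thm:D}(1) is detected by means of a theorem of B\"okstedt and Waldhausen \cite{BW}.

\subsection{Structure of this article}

Theorem \ref{thm:A} is proved in Section \ref{sec:equiv}. In Section \ref{sec:ring} we construct $\Lambda_X$, characterize its perfect modules, and prove Theorem \ref{thm:C}. Sections \ref{sec:K} and \ref{sec:compare} contain the proofs of Theorems \ref{thm:B} and \ref{thm:D}. Appendix \ref{app} collects the general facts about $K$-theory that we need.

\subsection{Notation and conventions}
\begin{itemize}
\item Throughout, $X$ is pointed and connected. We write $G=\Omega X$, $\pi=\pi_1X$ and $R=\Si G_+$, and $I$ is the augmentation ideal of $\Z\pi=\pi_0R$. We say that $X$ is of \emph{finite type} if it is weakly equivalent to a complex with finitely many cells in each dimension.
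\item Ring spectra are associative, and modules are left modules, taken in the $\infty$-categorical sense \cite{HA}. The sphere spectrum is $\bS$. Homology theories are reduced and represented by spectra.
\item For an $R$-module $M$ we put $UM=\bS\wedge_RM=M_{hG}$.
\item The model category $(\rx)_{\Kan}$ presents the $\infty$-category of pointed spaces with $G$-action; see \cite[\S2.1]{Wal} and \cite[\S1]{Br}. A retractive space $Z$ corresponds to the homotopy fiber $F$ of its retraction, and $Z/X$ is the reduced homotopy orbit space $F_{hG}$. Thus $U\Si F\simeq\Si(Z/X)$.
\item $K$-theory is connective, and $K(B)=K(\Perf(B))$ for a ring spectrum $B$. Simplicial sets lie in a fixed universe, and $K$-theory is formed in a larger one.
\item We write $\cF$ for the smallest stable subcategory of $R$-modules containing $R$. It is the Spanier--Whitehead category of finite free pointed $G$-complexes. By Theorem \ref{thm:Kfacts}, $A(X)\simeq K(\cF)$, and $\pi_iA(X)=K_i(R)$ for $i\geq1$.
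\end{itemize}

\section{The equivalence theorem}\label{sec:equiv}

The goal of this section is to prove Theorem \ref{thm:A}. Recall from \cite[\S3]{HS} that the left adjoint in \eqref{eq:adj} sends $(Z,i,r)$ to $Z/X=Z/i(X)$, with coaction $[z]\mapsto([z],r(z))$. For a comodule $(Y,\rho)$ with basepoint $y_0$, the right adjoint is given by
\begin{equation}\label{eq:star}
(Y\star X)_n=\{(y,x)\mid y\neq y_0,\ \rho(y)=(y,x)\}\ \sqcup\ \{y_0\}\times X_n.
\end{equation}
The functor $-/X$ preserves weak homotopy equivalences, by the gluing lemma. We first determine when it reflects them.

\begin{lem}\label{lem:reflect}
Let $X$ be simply connected, and let $f:Z\to Z'$ be a morphism in $\rx$. If $f/X$ is a weak homotopy equivalence, then so is $f$.
\end{lem}

\begin{proof}
The map $Z\to Z/X$ is a bijection on $\pi_0$ and an isomorphism on each component that does not contain $X$, and the same holds for $Z'$. We may therefore assume that $Z$ and $Z'$ are connected.

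By van Kampen's theorem, $\pi_1Z\cong\pi_1(Z/X)$ and $\pi_1Z'\cong\pi_1(Z'/X)$. Hence $f$ is an isomorphism on $\pi_1$, and every local system $\mathcal A$ on $Z'$ is pulled back from $Z'/X$. By excision, the map $H_*(Z,X;\mathcal A)\to H_*(Z',X;\mathcal A)$ agrees with the isomorphism $H_*(Z/X,*;\mathcal A)\to H_*(Z'/X,*;\mathcal A)$. By the five lemma, $f$ induces an isomorphism in homology with all local coefficients. It is thus a weak homotopy equivalence.
\end{proof}

\begin{ex}\label{ex:Fg}
Let $1\neq g\in\pi$. Form a pointed $G$-space $F$ by attaching a free cell $G_+\wedge D^3$ to $G_+\wedge S^2$ along $2-g\in\Z\pi=\pi_2(G_+\wedge S^2)$. Then $F_{hG}$ is the cone of a degree one self-map of $S^2$, so it is contractible. On the other hand,
$$H_2(F)=\Z\pi\otimes_{\Z\langle g\rangle}\Z\langle g\rangle/(2-g)\neq0,$$
since $\Z\langle g\rangle/(2-g)$ is $\Z[1/2]$ if $g$ has infinite order, and $\Z/(2^n-1)$ if $g$ has order $n\geq2$.
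\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (1): The counit is an isomorphism by \cite[Theorem 3.1]{HS}. The unit is the map $z\mapsto([z],r(z))$. In \eqref{eq:star} with $Y=Z/X$, it carries $Z_n\smallsetminus i(X_n)$ bijectively onto the first summand and $i(X_n)$ bijectively onto the second. It is therefore an isomorphism as well.

Part (2): The equivalence commutes with pushforward along $q$, and hence with its right adjoint, so $q^*(Z/X)\cong(q^*Z)/\widetilde X$. Since $q$ is a fibration, $Z\to X$ and $q^*Z\to\widetilde X$ have the same homotopy fiber. Both bases are connected, so a morphism $f$ in $\rx$ is a weak homotopy equivalence if and only if $q^*f$ is. By Lemma \ref{lem:reflect}, this holds if and only if $(q^*f)/\widetilde X\cong q^*(f/X)$ is a weak homotopy equivalence. Moreover, $f$ is injective if and only if $f/X$ is. Transporting the model structure of $(\rx)_{\Kan}$ along the equivalence thus gives $(\cx)_q$.

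Part (3): If $\pi=1$, then the classes $q$ and $\Kan$ coincide. If $\pi\neq1$, then Example \ref{ex:Fg} shows that $-/X$ does not reflect weak equivalences. As all objects are cofibrant, it is not a left Quillen equivalence.
\end{proof}

\section{The localized spherical group ring}\label{sec:ring}

We now construct $\Lambda_X$ and prove Theorem \ref{thm:C}. We use repeatedly that if $M$ is an $n$-connective $R$-module, then $UM$ is $n$-connective and
\begin{equation}\label{eq:bottom}
H_n(UM)=\pi_nUM=\pi_nM/I\pi_nM.
\end{equation}

\subsection{Local modules}

\begin{defn}
A matrix $a=(a_{ij})_{i,j\in\Xi}$ is \emph{admissible} if $\Xi$ is a finite or countable set, all entries lie in $I$, and each row has only finitely many nonzero entries. A $\pi$-module $A$ is \emph{local} if $1-a:A^\Xi\to A^\Xi$ is bijective for every admissible $a$. An $R$-module is \emph{local} if all of its homotopy groups are local.
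\end{defn}

\begin{lem}\label{lem:nak}
Let $A$ be a $\pi$-module.
\begin{enumerate}
\item If $A$ is local and $B\subset A$ is a submodule with $IB=B$, then $B=0$.
\item If $A=\lim_nA/A_n$ for submodules $A=A_0\supset A_1\supset\cdots$ with $IA_n\subset A_{n+1}$, then $A$ is local. In particular, trivial modules are local.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $x\in B$. Write $x$ as a finite combination of elements of $B$ with coefficients in $I$, do the same for each element that occurs, and continue. This produces a countable family $(x_i)$ that contains $x$ and lies in the kernel of $1-a$ for an admissible $a$. Hence $x=0$.

(2) An admissible $a$ carries $A_n^\Xi$ into $A_{n+1}^\Xi$, so $\sum_ka^k$ converges to an inverse of $1-a$.
\end{proof}

\begin{prop}\label{prop:L}
The inclusion of local $R$-modules into all $R$-modules has an exact left adjoint $L$, with the following properties.
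\begin{enumerate}
\item The map $UM\to ULM$ is an equivalence for all $M$.
\item If $M$ is $n$-connective, then so is $LM$.
\item If $M$ is local and bounded below, and $UM$ is $n$-connective, then $M$ is $n$-connective.
\item For a map $f$ of bounded below modules, $Lf$ is an equivalence if and only if $Uf$ is.
\end{enumerate}
\end{prop}

\begin{proof}
An admissible matrix $a$ defines an endomorphism $\sigma_a$ of the free module $\bigvee_\Xi R$, by $e_i\mapsto e_i-\sum_ja_{ij}e_j$. On homotopy classes of maps into $M$, the map $\Sigma^k\sigma_a$ induces $1-a$ on $(\pi_kM)^\Xi$. The local modules are therefore the local objects for the set of maps $\Sigma^k\sigma_a$, where $k\in\Z$ and $\Xi\subset\mathbb N$. The localization $L$ exists by \cite[Proposition 5.5.4.15]{HTT}. It is exact because this set is closed under shifts.

(1) The functor $U$ preserves colimits and sends each $\sigma_a$ to the identity. It thus inverts the strongly saturated class that the maps $\Sigma^k\sigma_a$ generate.

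(2) The truncation $\tau_{\geq n}LM$ is local. The map $M\to LM$ lifts to it, and the lift extends over $LM$. This exhibits $LM$ as a retract of $\tau_{\geq n}LM$.

(3) If $\pi_kM$ is the lowest nonzero homotopy group of $M$, then $\pi_kUM\neq0$ by \eqref{eq:bottom} and Lemma \ref{lem:nak}(1). Hence $k\geq n$.

(4) Apply (1)--(3) to the cofiber of $f$.
\end{proof}

\begin{defn}
Let $\Lambda_X=\End_R(LR)^{\mathrm{op}}$, equipped with the ring map $R=\End_R(R)^{\mathrm{op}}\to\Lambda_X$ induced by $L$.
\end{defn}

As an $R$-module, $\Lambda_X\simeq\map_R(R,LR)=LR$, so it is connective and local. Consider a pointed map $X\to X'$, and mark the constructions for $X'$ by primes. Restriction of scalars preserves local modules, so $L'(R'\wedge_R-)$ sends $LR$ to $L'R'$. We obtain a ring map $\Lambda_X\to\Lambda_{X'}$. As a map of $R$-modules, it is the unique extension of $R\to L'R'$ over $LR$.

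Bousfield \cite{Bo75} calls a $\pi$-module $A$ \emph{$H\Z$-local} if $\operatorname{Hom}_\pi(f,A)$ is bijective whenever $H_0(\pi;f)$ is bijective and $H_1(\pi;f)$ is surjective. The $H\Z$-localization of a module is the initial map from it to an $H\Z$-local module.

\begin{prop}\label{prop:pi0}
A $\pi$-module is local if and only if it is $H\Z$-local, and $\Z\pi\to\pi_0\Lambda_X$ is the $H\Z$-localization.
\end{prop}

\begin{proof}
The maps $\pi_0\sigma_a$ satisfy Bousfield's condition on $f$, so $H\Z$-local modules are local. For the converse we may take $X=B\pi$. Let $A$ be local, let $f$ satisfy the condition, and let $C$ be the cofiber of the map $Hf$ of Eilenberg--Mac Lane modules. Then $UC$ is $2$-connective, and hence so is $LC$. Thus $[C,\Sigma^kHA]=[LC,\Sigma^kHA]=0$ for $k=0,1$, which shows that $\operatorname{Hom}_\pi(f,A)$ is bijective.

Finally, for any $X$ and any local $A$, we have $\operatorname{Hom}_\pi(\pi_0LR,A)=[LR,HA]=[R,HA]=A$.
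\end{proof}

The next proposition is the reason why finiteness of an underlying simplicial set leads to perfect $\Lambda_X$-modules.

\begin{prop}\label{prop:perf}
Let $\cD$ be the $\infty$-category of bounded below local $R$-modules $M$ such that $UM$ is a finite spectrum. Then $\cD$ is the smallest stable subcategory containing $LR$, and restriction of scalars is an equivalence $\Perf(\Lambda_X)\simeq\cD$.
\end{prop}

\begin{proof}
Clearly $\cD$ is a thick subcategory containing $LR$. Let $M\in\cD$, with $H_*(UM)$ concentrated in degrees $n,\dots,d$. By Proposition \ref{prop:L}(3), $M$ is $n$-connective, so $\pi_nM\to H_n(UM)$ is onto. Since $M$ is local, there is a map $P\to M$ from a finite sum of copies of $\Sigma^nLR$ that is surjective on $H_nU$.

If $n=d$ and $H_n(UM)$ is free, we choose this map to be bijective on $H_nU$. It is then an equivalence, by Proposition \ref{prop:L}(4). Otherwise let $M'$ be its cofiber. If $n=d$, then $H_*(UM')$ is free and concentrated in one degree. If $n<d$, it is concentrated in degrees $n+1,\dots,d$. The first claim follows by induction on $d-n$.

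In particular, $\cD$ is the thick subcategory generated by $LR$. The second claim now follows from Morita theory and the definition of $\Lambda_X$.
\end{proof}

\begin{rmk}\label{rmk:sc}
If $\pi=1$, then $I=0$ and every module is local. In this case $\Lambda_X=R$ and $\cD=\cF$, so that $K(\Lambda_X)\simeq A(X)$.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:C}}

The tower below is the analogue of Bousfield's nilpotent completion \cite{Bo79}. The last part of the proof identifies $\Lambda_X$ with a double centralizer in the sense of \cite{DGI}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Part (1): Let $F$ be the homotopy fiber of $X\to X'$, which is acyclic by hypothesis. The map $\bS\wedge_RR'\simeq\Si F_+\to\bS$ is an equivalence of right $R'$-modules, so $U$ and $U'$ agree on $R'$-modules. Hence $U$ inverts $R\to L'R'$. The target is connective and local over $R$, so $LR\simeq L'R'$ by Proposition \ref{prop:L}(4). If $\pi$ is perfect, apply this to $X\to X^+$ and use Remark \ref{rmk:sc}.

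Part (2): Let $J$ be the fiber of $R\to\bS$, a connective $R$-bimodule, and let $J^n$ be its $n$-fold smash power over $R$. The map $J^{n+1}=J\wedge_RJ^n\to J^n$ has cofiber $UJ^n$, with trivial left action. Thus the cofibers $R_n$ of the maps $J^n\to R$ form a tower of connective local modules, with layers $UJ^n$.

Consider the cofiber sequence of right $R$-modules
$$UJ\to\bS\to\bS\wedge_R\bS\simeq\Si X_+.$$
Multiplication is a retraction of the second map. So the first map is null, and $UJ$ is $\Sigma^{-1}\Si X$ with trivial right action. Applying $-\wedge_RJ^n$, we find that $UJ^{n+1}\to UJ^n$ is null and that $UJ^n\simeq(\Sigma^{-1}\Si X)^{\wedge n}$, naturally in $X$.

If $X$ is of finite type, then the right $R$-module $\bS$ has a cell structure with finite skeleta $P_k$. The functor $P_k\wedge_R-$ commutes with limits, and on $(-1)$-connective modules the map $P_k\wedge_RM\to UM$ has $k$-connective cofiber. Letting $k$ grow, we see that $U$ commutes with limits of towers of connective modules. Therefore $U\lim_nJ^n\simeq\lim_nUJ^n\simeq0$. It follows that $U$ inverts $R\to\lim_nR_n$. The target is local and bounded below, so $LR\simeq\lim_nR_n$. A homology equivalence induces an equivalence on each layer, and thus on the limit.

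Part (3): We have $DX\simeq\End_R(\bS)$. The contravariant functor
$$\Psi M=\map_R(M,\bS)\simeq\map(UM,\bS)$$
takes values in $DX$-modules, and $\Psi LR\simeq\Psi R\simeq\bS$. Consider the natural map
$$\theta_N:\map_R(R,N)\to\map_{DX}(\Psi N,\Psi R).$$
It is an equivalence for $N=\bS$. Since $X$ is finite, the layers of the tower are finite spectra with trivial action, so it is also an equivalence for $N=R_n$.

The maps $\Psi J^n\to\Psi J^{n+1}$ are null, whence $\colim_n\Psi R_n\simeq\Psi R\simeq\Psi LR$. Thus $\theta_{LR}=\lim_n\theta_{R_n}$ is an equivalence, i.e., $\Psi$ is fully faithful on the object $LR$. By Proposition \ref{prop:perf}, $\Psi$ identifies $\cD^{\mathrm{op}}$ with the thick subcategory generated by $\bS$. A stable $\infty$-category and its opposite have the same $K$-theory, which completes the proof.
\end{proof}

\section{$K$-theory of homotopically finite comodules}\label{sec:K}

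In this section we prove Theorem \ref{thm:B}. We first show that the choice of basic class is immaterial, and then pass from spaces to local modules.

Write $\W=(\cx)^{\hf}$, and let $\W^{\E}$ be the full subcategory of $\E_*$-acyclic comodules. Similarly, let $\cD^{\E}\subset\cD$ consist of those $M$ with $\E_*(UM)=0$. For the zero homology theory these subcategories are $\W$ and $\cD$ themselves.

The forgetful functor and $q^*$ preserve monomorphisms, colimits, and smash products with pointed simplicial sets. For $q^*$ this is clear from its description on retractive spaces. Hence each of our classes of weak equivalences makes $\W^{\E}$ a Waldhausen category, with the monomorphisms as cofibrations, and the usual mapping cylinder satisfies the cylinder axiom. The class of equivalences for a homology theory also satisfies the saturation and extension axioms.

\subsection{Change of weak equivalences}

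\begin{lem}\label{lem:swindle}
For each basic class $w$, the spectrum $K(\W^{\HZ}_w)$ is contractible, and $K(\W_w)\to K(\W_{\HZ})$ is a weak equivalence.
\end{lem}

\begin{proof}
By Theorem \ref{thm:A}(2), we have $q\subset\Kan\subset\HZ$. If $f$ lies in $\Hq$, then $\Sigma^2f$ lies in $q$ by Whitehead's theorem. Thus $\Hq\subset\HZ$ too.

If $Y$ is $\HZ$-acyclic, then $\Sigma^2Y$ is weakly contractible. So is $\Theta Y=\bigvee_{n\geq0}\Sigma^2Y$, which is therefore homotopically finite. We obtain an exact endofunctor $\Theta$ of $\W^{\HZ}_w$ with $\Sigma^2\vee\Theta\cong\Theta$. Hence $\Sigma^2$ induces zero on $K_*(\W^{\HZ}_w)$. It also induces the identity, by Theorem \ref{thm:wald}(1), so these groups vanish. The second claim follows from Theorem \ref{thm:wald}(2).
\end{proof}

\subsection{From comodules to local modules}

Let $\cW^{\E}$ be the $\infty$-category presented by $\W^{\E}_q$. By Theorem \ref{thm:A}, it consists of the pointed $G$-spaces $F$ such that $F_{hG}$ is homotopically finite and $\E_*$-acyclic. The functor $F\mapsto L\Si F$ preserves finite colimits. It thus extends to an exact functor on the Spanier--Whitehead category,
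$$\Phi:\SW(\cW^{\E})\to\cD^{\E}.$$
The objects of $\cW^{\E}$ need not be finite-dimensional, so we cannot simply desuspend stable maps between them. We use instead a cell attachment argument in the style of Wall \cite{Wall}.

\begin{prop}\label{prop:approx}
For every map $\varphi:\Phi c\to N$ in $\cD^{\E}$, there are a map $f:c\to c'$ in $\SW(\cW^{\E})$ and an equivalence $\Phi c'\simeq N$ whose composite with $\Phi f$ is homotopic to $\varphi$.
\end{prop}

\begin{proof}
We may suspend $\varphi$ as often as we like. Each suspension raises both connectivity and homological dimension by one. We may thus assume that $c$ is a $G$-space $F\in\cW^{\E}$ and that there are integers $2\leq n\leq m\leq2n-3$ such that
\begin{itemize}
\item $F$ and $N$ are $(n-1)$-connected, and
\item $H_k(F_{hG})=0=H_k(UN)$ for $k\geq m$.
\end{itemize}

The map $\varphi$ is adjoint to a $G$-map $F\to\Omega^\infty N$. By attaching free cells $G_+\wedge D^k$ with $n\leq k\leq m$, possibly infinitely many, factor it as $F\to F_1\to\Omega^\infty N$, where the second map is $m$-connected. Let $C$ be the cofiber of $\Si F_1\to N$. Since $F_1$ is $(n-1)$-connected and $m+1\leq2n-2$, the Freudenthal theorem and the five lemma give
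$$\pi_k(\Omega^\infty N,F_1)\cong\pi_kC\qquad\text{for }k\leq m+1.$$
In particular, $C$ and $UC$ are $(m+1)$-connective.

For $k\geq m+1$ we have $H_k(UC)\cong H_{k-1}((F_1)_{hG})$. The space $(F_1)_{hG}$ is obtained from $F_{hG}$ by attaching cells of dimension at most $m$. Its homology therefore vanishes above degree $m$, and in degree $m$ it embeds in the free abelian group on the attached $m$-cells. Thus $H_*(UC)$ is free and concentrated in degree $m+1$.

By \eqref{eq:bottom}, a basis of $H_{m+1}(UC)$ lifts to $\pi_{m+1}C\cong\pi_{m+1}(\Omega^\infty N,F_1)$. Use the lifts to attach free $(m+1)$-cells to $F_1$, obtaining $F_1\to F'\to\Omega^\infty N$. The cofiber of $\Si F'\to N$ is the cofiber of the map $\bigvee\Sigma^{m+1}R\to C$ given by the lifts, and $U$ annihilates it by construction. Hence $L\Si F'\simeq N$, by Proposition \ref{prop:L}(4).

Finally, $F'_{hG}$ is simply connected, and its suspension spectrum is the finite $\E_*$-acyclic spectrum $UN$. A simply connected space with finitely generated total homology is homotopically finite, so $F'\in\cW^{\E}$. We take $f$ to be $F\to F'$.
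\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The statement about $\pi_0\Lambda_X$ is Proposition \ref{prop:pi0}. By Proposition \ref{prop:L}(4), the kernel of $\Phi$ is $\SW(\cW^{\HZ})$. Its $K$-theory vanishes, by Lemma \ref{lem:swindle} and Theorem \ref{thm:Kfacts}(1),(2). By Proposition \ref{prop:approx} and Lemma \ref{lem:verdier}, $\cD^{\E}$ is the Verdier quotient of $\SW(\cW^{\E})$ by this kernel. Theorem \ref{thm:Kfacts} now gives
\begin{equation}\label{eq:main}
K(\W^{\E}_q)\simeq K\big(\SW(\cW^{\E})\big)\simeq K(\cD^{\E}),
\end{equation}
compatibly with the inclusions $\W^{\E}\subset\W$ and $\cD^{\E}\subset\cD$.

Taking $\E_*=0$ and applying Proposition \ref{prop:perf} and Lemma \ref{lem:swindle}, we obtain $K(\W_w)\simeq K(\Lambda_X)$ for each basic class $w$. Under this equivalence $j_w$ is induced by $L:\cF\to\cD$, which is extension of scalars along $R\to\Lambda_X$. The equivalence is natural for pointed maps, because pushforward of comodules corresponds to induction of $G$-spaces, and hence to $L'(R'\wedge_R-)$.

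Lastly, Theorem \ref{thm:wald}(2) provides a fiber sequence $K(\W^{\E}_q)\to K(\W_q)\to K(\W_{\E})$. By \eqref{eq:main}, it is the required one.
\end{proof}

\begin{ex}\label{ex:circle}
Let $X=S^1$, so that $\Z\pi=\Z[t^{\pm1}]$. The module $\Z[[t-1]]$ is local by Lemma \ref{lem:nak}(2), and the map to it from $\Z\pi$ is an isomorphism on $H_*(\pi;-)$. Thus $\pi_0\Lambda_X=\Z[[t-1]]$ by Proposition \ref{prop:pi0}. Since $K_1$ of a connective ring spectrum depends only on $\pi_0$, the group $K_1(\W_w)$ contains the uncountable group $\Z[[t-1]]^\times$, for each basic class $w$. In contrast, $\pi_1A(S^1)=\{\pm t^n\mid n\in\Z\}$.
\end{ex}

\section{Comparison with $A(X)$}\label{sec:compare}

We now prove Theorem \ref{thm:D}, by exhibiting three obstructions to the comparison map being a weak equivalence. The first two come from the fundamental group, and the third from the homology theory.

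\subsection{The obstruction in degree one}

\begin{prop}\label{prop:K1}
Let $\chi:\pi\to\{\pm1\}$ be a homomorphism, and suppose that $\chi(g)=-1$. Then $2-g$ is a unit of $\pi_0\Lambda_X$, and its class is not in the image of $K_1(R)\to K_1(\Lambda_X)$.
\end{prop}

\begin{proof}
Right multiplication by $2-g$ is $\sigma_a$ for the $1\times1$ matrix $a=(g-1)$, so $L$ inverts it. Thus $2-g$ is a unit.

Let $\pi$ act on the $2$-adic integers $\Z_2$ through $\chi$. This module is local by Lemma \ref{lem:nak}(2), since $\chi(I)\subset2\Z$. The ring map $\chi:\Z\pi\to\Z\subset\Z_2$ therefore extends uniquely to a map of $\pi$-modules $\hat\chi:\pi_0\Lambda_X\to\Z_2$. For fixed $y$, the $\pi$-maps $x\mapsto\hat\chi(xy)$ and $x\mapsto\hat\chi(x)\hat\chi(y)$ agree at $1$, so they are equal. Hence $\hat\chi$ is a ring map, and we can form
$$K_1(\Lambda_X)\to K_1(\pi_0\Lambda_X)\to K_1(\Z_2)\xrightarrow{\det}\Z_2^\times.$$
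This homomorphism sends the image of $K_1(R)$ into $\Z^\times=\{\pm1\}$, and it sends $2-g$ to $3$.
\end{proof}

\subsection{The obstruction in degree three}

For a connective ring spectrum $B$, let $x\mapsto\langle x\rangle$ denote the natural homomorphism
$$\pi_2B\cong\pi_3BGL_1(B)\to K_3(B).$$
Let $\tr:K(B)\to\THH(B)$ be the trace map, and let $\eta\in\pi_1\bS$ be the Hopf element. B\"okstedt and Waldhausen \cite{BW} proved that for $i\geq3$ the composite
$$\pi_{i-1}\bS\cong\pi_iBGL_1(\bS)\to K_i(\bS)\to\pi_i\THH(\bS)=\pi_i\bS$$
is multiplication by $\eta$. See \cite[\S1]{Sch} for this formulation and for its extension to commutative ring spectra. In particular,
\begin{equation}\label{eq:BW}
\tr\langle\eta^2\rangle=\eta^3\neq0.
\end{equation}
We need a version of \eqref{eq:BW} for noncommutative rings. Let $\bT$ denote the circle group.

\begin{lem}\label{lem:trace}
Let $\tau:\THH(B)\to\bS$ be $\bT$-equivariant for the trivial action on $\bS$, and write $\tau$ also for its restriction along $B\to\THH(B)$. If $x\in\pi_2B$ satisfies $\tau(x)=\eta^2$, then $\tau\tr\langle x\rangle=\eta^3$. In particular, $\langle x\rangle\neq0$.
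\end{lem}

\begin{proof}
Let $T=\bigvee_{n\geq0}\Si S^{2n}$ be the free associative ring spectrum on a class $s$ of degree $2$. The cyclic bar construction $\THH(T)$ splits $\bT$-equivariantly according to word length. The summand of length $0$ is $\bS$. The summand of length $1$ is $\bT_+\wedge\Si S^2$, freely generated by $s$. The summand of length $n$ is the realization of a simplicial spectrum whose terms are wedges of $2n$-spheres, so it has trivial $\pi_3$ if $n\geq2$.

The ring map $T\to\bS$ with $s\mapsto0$ induces the projection onto the summand of length $0$, and it sends $\langle s\rangle$ to zero. Hence $\tr\langle s\rangle$ is an element $\omega\in\pi_3(\bT_+\wedge\Si S^2)$. Let $\bar\omega\in\pi_3\Si S^2$ be its image under the collapse map $\bT_+\to S^0$.

Now $x$ determines a ring map $T\to B$. The composite
$$\bT_+\wedge\Si S^2\to\THH(T)\to\THH(B)\xrightarrow{\tau}\bS$$
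is equivariant, so it is the collapse map followed by $\tau(x)$. By naturality,
$$\tau\tr\langle x\rangle=\tau(x)\circ\bar\omega=\eta^2\circ\bar\omega.$$
The right-hand side does not depend on $B$, $\tau$ or $x$. Taking $B=\bS$, $\tau=\mathrm{Id}$ and $x=\eta^2$, we see from \eqref{eq:BW} that it equals $\eta^3$.
\end{proof}

\begin{prop}\label{prop:K3}
Let $1\neq g\in\pi$. Then $\langle\eta^2(1-g)\rangle$ is nonzero in $K_3(R)$. If $H_1(\pi;\Ft)=0$, it maps to zero in $K_3(\Lambda_X)$.
\end{prop}

\begin{proof}
There is a $\bT$-equivariant equivalence $\THH(R)\simeq\Si(\mathcal LX)_+$, where $\mathcal LX$ is the free loop space \cite[\S IV.3]{NS}. Under it, $R\to\THH(R)$ is induced by the inclusion $\Omega X\to\mathcal LX$. Let $\tau$ be induced by the map $(\mathcal LX)_+\to S^0$ that sends the component of nullhomotopic loops to the nonbasepoint, and all other components to the basepoint. This map is equivariant, and $\tau(1)=1$, while $\tau(g)=0$. The first claim thus follows from Lemma \ref{lem:trace}.

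Suppose that $H_1(\pi;\Ft)=I/(I^2+2I)$ vanishes. Let $A$ be the image of $\eta^2I\subset\pi_2R$ in the local $\pi$-module $\pi_2\Lambda_X$. Since $2\eta^2=0$, the module $A$ is a quotient of $I/2I$, so $IA=A$. By Lemma \ref{lem:nak}(1), $A=0$. The second claim follows from the naturality of $\langle-\rangle$.
\end{proof}

\subsection{The obstruction from the homology theory}

The following argument uses a chromatic Euler characteristic of a known kind; compare \cite{Che}.

\begin{prop}\label{prop:E}
If some nontrivial finite spectrum is $\E_*$-acyclic, then neither $j_{\E}$ nor $A(X)\to A(X;\E_*)$ is a weak equivalence.
\end{prop}

\begin{proof}
Pushing forward along $*\to X\to*$, we see that both maps have $A(*)\to A(*;\E_*)$ as a retract. By Theorem \ref{thm:B}, the fiber of this last map is $K(\cT)$, where $\cT\neq0$ is the category of finite $\E_*$-acyclic spectra. It suffices to show that $K_0(\cT)\neq0$.

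We use two results of Hopkins and Smith \cite{HoSm}. Every nonzero thick subcategory of finite $p$-local spectra consists of the spectra of type at least $n$, for some $n\geq0$. For each $n\geq1$, there is a finite spectrum $V$ of type $n$ with $BP_*V=BP_*/(p^{i_0},v_1^{i_1},\dots,v_{n-1}^{i_{n-1}})$, for suitable positive exponents.

If an object of $\cT$ has nonzero rational homology, then it has type $0$ at every prime. Every $p$-local sphere is then $\E_*$-acyclic, so $\E_*=0$ and $K_0(\cT)=K_0(\bS)=\Z$.

Otherwise each object of $\cT$ is the finite wedge of its $p$-localizations. For some prime $p$ and some $n\geq1$, the $p$-localizations of the objects of $\cT$ then form the thick subcategory generated by $V$, and $V\in\cT$. Let $\mathbf E$ be the $2$-periodic Morava $E$-theory of height $n$ with residue field $\mathbb F_{p^n}$. By Landweber exactness, $\mathbf E_0V$ is finite and nonzero, and $\mathbf E_1V=0$. Hence the groups $\mathbf E_iP$ are finite for all $P\in\cT$. The assignment $P\mapsto|\mathbf E_0P|/|\mathbf E_1P|$ defines a homomorphism $K_0(\cT)\to\mathbb Q^\times$, which is nontrivial on $V$.
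\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Part (1): By Theorem \ref{thm:B}, $\pi_i(j_w)$ is the map $K_i(R)\to K_i(\Lambda_X)$ for $i\geq1$. If $\pi=1$, apply Remark \ref{rmk:sc}. If $H_1(\pi;\Ft)\neq0$, then $\pi$ surjects onto $\{\pm1\}$, and Proposition \ref{prop:K1} applies. The remaining case is Proposition \ref{prop:K3}.

Part (2): By Proposition \ref{prop:E}, we may assume that no nontrivial finite spectrum is $\E_*$-acyclic. The cofiber of a map in $\W$ has a finite suspension spectrum, so the classes $\E$ and $\HZ$ agree on $\W$. Now apply part (1).

Part (3): As in part (2), we may assume that $\E=\HZ$. Let $\cF_0\subset\cF$ be the kernel of $U$. By Theorems \ref{thm:wald}(2) and \ref{thm:Kfacts}, both $A(X)\to A(X;\HZ_*)$ and $K(\cF)\to K(\cF/\cF_0)$ have fiber $K(\cF_0)$. If $\pi=1$, then $\cF_0=0$.

Suppose that $\pi\neq1$, and let $\Gamma$ be the opposite of the endomorphism ring spectrum of $R$ in $\cF/\cF_0$. By Theorem \ref{thm:Kfacts}(4), it suffices to show that $K_i(R)\to K_i(\Gamma)$ fails to be bijective for some $i\geq1$. Since $L$ annihilates $\cF_0$, there is a factorization $R\to\Gamma\to\Lambda_X$. For every finite admissible matrix $a$, the cofiber of $\sigma_a$ lies in $\cF_0$, so $1-a$ is invertible over $\pi_0\Gamma$.

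If $H_1(\pi;\Ft)\neq0$, the element $2-g$ of Proposition \ref{prop:K1} is thus a unit of $\pi_0\Gamma$. Its class does not come from $K_1(R)$, as we see by mapping to $K_1(\Lambda_X)$.

If $H_1(\pi;\Ft)=0$, choose generators $g_1,\dots,g_k\neq1$ of $\pi$. Since $I=I^2+2I$ and $I^2=\sum_jI(1-g_j)$, there are $a_{ij}\in I$ with $1-g_i\equiv\sum_ja_{ij}(1-g_j)$ modulo $2$. The vector with entries $\eta^2(1-g_i)$ is annihilated by $1-a$, so it vanishes in $\pi_2\Gamma$. The map $R\to\Gamma$ factors through the connective cover of $\Gamma$. By naturality, the nonzero class $\langle\eta^2(1-g_1)\rangle$ maps to zero in $K_3(\Gamma)$.
\end{proof}

\appendix

\section{Localization in algebraic $K$-theory}\label{app}

We record the general results used above, and prove a criterion for recognizing Verdier quotients.

\begin{thm}[{\cite[1.6.2, 1.6.4]{Wal}}]\label{thm:wald}
Let $\mathsf C$ be a category with cofibrations and a cylinder functor, and let $v\subset w$ be two categories of weak equivalences in $\mathsf C$.
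\begin{enumerate}
\item If $v$ satisfies the cylinder axiom, then suspension induces $-1$ on $K_*(\mathsf C_v)$.
\item If $w$ satisfies the cylinder, saturation and extension axioms, then there is a fiber sequence $K(\mathsf C^w_v)\to K(\mathsf C_v)\to K(\mathsf C_w)$. Here $\mathsf C^w$ consists of the objects $Y$ such that $*\to Y$ lies in $w$.
\end{enumerate}
\end{thm}

For a pointed $\infty$-category $\cC$ with finite colimits, the \emph{Spanier--Whitehead category} $\SW(\cC)$ is the colimit of $\cC\xrightarrow\Sigma\cC\xrightarrow\Sigma\cdots$. It is stable, and every functor from $\cC$ to a stable $\infty$-category that preserves finite colimits extends to an exact functor on it.

\begin{thm}\label{thm:Kfacts}
\hfill
\begin{enumerate}
\item \cite[\S7.2]{BGT} Let $\mathsf C$ be a full subcategory of the cofibrant objects of a pointed simplicial model category. Suppose that it contains the zero object and is closed under weak equivalences and pushouts along cofibrations. Then $K(\mathsf C)$ is naturally equivalent to the $K$-theory of the $\infty$-category that it presents.
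\item \cite{Bar} The map $K(\cC)\to K(\SW(\cC))$ is an equivalence, since $K$-theory is additive and commutes with filtered colimits.
\item \cite{HLS} For a thick subcategory $\mathcal A$ of a stable $\infty$-category $\cC$, there is a fiber sequence $K(\mathcal A)\to K(\cC)\to K(\cC/\mathcal A)$.
\item \cite{HLS} Idempotent completion of a stable $\infty$-category does not change $K_i$ for $i\geq1$. In particular, if $\cC$ is generated by an object $c$, then $K_i(\cC)\cong K_i(\End(c)^{\mathrm{op}})$ for $i\geq1$.
\end{enumerate}
\end{thm}

The hypothesis of the last lemma is modeled on Waldhausen's approximation property \cite[\S1.6]{Wal}.

\begin{lem}\label{lem:verdier}
Let $\Phi:\cC\to\cC'$ be an exact functor of stable $\infty$-categories. Suppose that every map $\Phi c\to N$ is homotopic to $\Phi f$ followed by an equivalence, for some $f:c\to c'$. Then the induced functor $\bar\Phi:\cC/\ker\Phi\to\cC'$ is an equivalence.
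\end{lem}

\begin{proof}
It suffices to argue in the homotopy categories. The functor $\bar\Phi$ is conservative, since its kernel is zero. Taking $c=0$ shows that it is essentially surjective.

Given $\varphi:\Phi c_1\to\Phi c_2$, apply the hypothesis to $(\varphi,\mathrm{Id}):\Phi(c_1\oplus c_2)\to\Phi c_2$. We obtain maps $f_i:c_i\to c'$ such that $\Phi f_2$ is invertible and $\varphi=(\Phi f_2)^{-1}\Phi f_1$. Since $f_2$ is invertible in the quotient, $\bar\Phi$ is full.

Finally, suppose that $\bar\Phi f=0$, where $f:c_1\to c_2$, and let $u$ be the map from $c_2$ to the cofiber of $f$. Then $\bar\Phi u$ has a retraction, which is of the form $\bar\Phi h$ by fullness. The composite $hu$ is invertible by conservativity, and $huf=0$. Thus $f=0$, and $\bar\Phi$ is faithful.
\end{proof}

\end{document}
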